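\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\md}{\langle d\rangle}

\begin{document}

\title{Spatial small-world networks: the best use of a wiring budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random shortcuts turn a lattice into a small world, but they have to be paid for in wire. Their efficiency at equal cost has been compared for length distributions $q(l)\sim l^{-\alpha}$, with simulations favoring $\alpha=2$. Here we minimize the mean distance over all distributions. In every dimension $D\ge2$ we determine the minimum up to a constant factor, for all linear sizes $L$ and all budgets. At a fixed cost per site it grows as $(\ln L)^\Delta$ with $\Delta=1/\log_2[2D/(D+1)]$, and its prefactor is asymptotically periodic in $\ln\ln L$. For large budgets we obtain the minimum explicitly. The main finding is that the optimal order is reached by $q(l)\sim(l\ln l)^{-2}$ and by no power law, even if the exponent is tuned to the size of the system.
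\end{abstract}
\maketitle

Networks in fields as different as neuroscience and engineering are tightly knit at short range and can nevertheless be crossed in a few steps. The standard picture of such a {\it small world} (SW) is a lattice with some random {\it shortcuts} \cite{watts}. When the nodes sit in physical space, the shortcuts consist of axons or cables, and only a limited length of these is available \cite{barth}. This raises the question of how small the world can be made with a given amount of wire.

Petermann and De Los Rios \cite{pdlr} addressed it for a $D$-dimensional lattice with $p$ shortcuts per site and lengths distributed as $q(l)\sim l^{-\alpha}$. They argued that SW behavior appears for $\alpha<D+1$, beyond a crossover size which equals $L^*\sim p^{-1/(D+1-\alpha)}$ when $\alpha>1$ (see also \cite{moukarzel}). They also found numerically that the mean distance at equal cost falls as $\alpha$ grows. Later simulations located a minimum at $\alpha=2$ \cite{li1,li2,yang}, and Li {\it et al.} argued that no other exponent gives distances polylogarithmic in the size \cite{li1}. (They write $D+1$ for this exponent, since they count pairs of sites rather than lengths.)

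Rigorous results come from the theory of long-range percolation. For $1<\alpha<D+1$, Biskup showed that distances grow as a power of the logarithm and identified this power \cite{biskup}, and Trapman simplified the lower bound \cite{trapman}. Biskup and Lin \cite{lin} and Biskup and Krieger \cite{krieger} obtained sharp asymptotics, with a log-log-periodic prefactor which becomes explicit at high link density. The growth is polynomial at $\alpha=D+1$ \cite{baumler} and linear above \cite{berger}. These theorems concern one power law whose amplitude stays fixed as the system grows. They do not cover $\alpha\le2$ at fixed cost, where the amplitude vanishes, and they leave open whether another kind of distribution would do better.

In this Letter we treat the distribution itself as the unknown. We prove a lower bound on the mean distance which uses only the budget, and we give one explicit distribution which matches it for all sizes and budgets. We then show that the optimum has sharp asymptotics, and measure by how much the power laws miss it. All results are analytical.

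Our networks are built on the periodic lattice of $N=L^D$ sites, $L\ge2$, with lattice (Manhattan) distance $|x-y|$. A {\it design} is any even function $\lambda(v)\ge0$ of the displacement $v\ne0$. Each pair of sites $\{x,y\}$ independently receives a Poisson number of shortcuts with mean $\lambda(x-y)$. Equivalently, a Poisson number of shortcuts, with mean $pN$, is drawn independently, where $2p=\sum_v\lambda(v)$ and $q(l)=\sum_{|v|=l}\lambda(v)/2p$. A design may be anisotropic or irregular and may depend on $L$. Its wiring cost per site is
\begin{equation}
p\langle l\rangle=\tfrac12\sum_v|v|\lambda(v).
\end{equation}
Let $d(x,y)$ be the least number of steps from $x$ to $y$, and $\md=N^{-2}\sum_{x,y}\E\,d(x,y)$ the mean distance. We denote by $d^*(L,w)$ the infimum of $\md$ over all designs of cost at most $w$. By the power law of exponent $\alpha$ we mean $\lambda(v)=\beta|v|^{-(D+\alpha-1)}$.

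It is convenient to carry a parameter $0<\sigma<D$, which equals $1$ for the budget problem and $\alpha-1$ for a power law. We put
\begin{equation}
\gamma=\frac{2D}{D+\sigma}\in(1,2),\qquad\Delta_\sigma=\frac1{\log_2\gamma},
\end{equation}
and $\Delta=\Delta_1$, which is about $2.41$ for $D=2$ and $1.71$ for $D=3$. As in \cite{krieger}, a piecewise linear function plays a central role. Let $\psi(2^k)=\gamma^k$ for $k\in\mathbb Z$, with linear interpolation in between, and let $\chi$ be the inverse of $\psi$. Then $\psi(2m)=\gamma\psi(m)$, $\chi(\gamma t)=2\chi(t)$ and $\chi(t)\asymp t^{\Delta_\sigma}$, and the slope of $\ln\chi$ against $\ln t$ lies between two positive constants. Here $\asymp$ means equality up to constant factors. Constants, written $c$ and $C$, depend only on $D$ and $\sigma$, uniformly for $\sigma$ in a closed subinterval of $(0,D)$. In statements at fixed $w$ they may also depend on $w$.

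For $b>0$ we introduce the length $\xi=b^{-1/(D-\sigma)}$, the scaling form
\begin{equation}\label{equ:S}
S_\sigma(L,b)=\begin{cases}
L&\text{if}\quad L<\xi,\\
\xi\,[1+\ln(L/\xi)]^{\Delta_\sigma}&\text{if}\quad1\le\xi\le L,\\
[1+\ln L/\ln(2b)]^{\Delta_\sigma}&\text{if}\quad\xi<1,
\end{cases}
\end{equation}
and the design
\begin{equation}\label{equ:design}
\lambda_b(v)=\frac{c_0\,b}{(\xi+|v|)^{D+\sigma}\,\ln^2(e+|v|/\xi)}.
\end{equation}
For $\sigma=1$ its cost is at most $Cc_0b\int_0^\infty dt/[(1+t)\ln^2(e+t)]$. We fix $c_0=c_0(D)\le1$ so that this is at most $b$. The corresponding lengths follow $q(l)\sim(l\ln l)^{-2}$ at large $l$.

Our results are the following, with $D\ge2$ and $\sigma=1$ in the first three.

(i) For all $L\ge2$ and $w>0$,
\begin{equation}\label{equ:main}
d^*(L,w)\asymp S_1(L,w),
\end{equation}
and this order is attained by the design $\lambda_w$.

(ii) Let $M=\chi[1+(D-1)\ln L/\ln w]$. For every $\varepsilon>0$ and all $w$ above a threshold independent of $L$,
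\begin{equation}\label{equ:large}
(1-\varepsilon)M-1\le d^*(L,w)\le(1+\varepsilon)M.
\end{equation}
If $w\to\infty$ and $M$ tends to a noninteger, then $d^*$ tends to its integer part. The upper bounds are again achieved by $\lambda_w$.

(iii) For every $w>0$ there is a continuous positive function $\Phi_w$, with $\Phi_w(\gamma t)=2\Phi_w(t)$, such that
\begin{equation}\label{equ:sharp}
\lim_{L\to\infty}d^*(L,w)/\Phi_w(\ln L)=1.
\end{equation}

(iv) For $D\ge1$, a power law with $1<\alpha<D+1$ obeys, for all $L$ and $p$,
\begin{equation}\label{equ:power}
\md\asymp S_{\alpha-1}(L,p).
\end{equation}
For $p\le1$ this establishes, up to constant factors, the finite-size scaling proposed in \cite{pdlr}, with $L^*=\xi$.

We begin with the lower bounds. For these we allow rates $\lambda_{xy}$ which are not translation invariant, and we use only the tail $T(r)=\max_x\sum_{y:|x-y|>r}\lambda_{xy}$. A design of cost at most $w$ has $T(r)\le2w/r$. Suppose more generally that
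\begin{equation}\label{equ:tail}
T(r)\le b\,r^{-\sigma}\qquad\text{for all }r\ge1,
\end{equation}
and consider first $b\ge1$. Let $V_m$ be the maximum over $x$ of the expected number of sites $y$ with $d(x,y)<m$, so that $V_1=1$. We claim that
\begin{equation}\label{equ:vol}
\ln V_m\le(u_1+C)\psi(m)-u_1,\qquad u_1=\frac{D\ln b}{D-\sigma}.
\end{equation}

The argument adapts that of Trapman \cite{trapman}, with a pointwise bound on the rates replaced by a cutoff $R\ge1$ which is optimized at each step. Take $m\ge2$ and a shortest path from $x$ to $y$ with fewer than $m$ steps. If it contains no shortcut longer than $R$, then $y$ is one of at most $(2mR)^D$ sites. Otherwise its $a$th step, for some $a<m$, is such a shortcut $(z,z')$. The events that $d(x,z)<a$, that $z$ and $z'$ are linked, and that $d(z',y)<m-a$ are then realized by disjoint sets of links. By the inequality of van den Berg and Kesten \cite{bk}, the probability that increasing events of independent links occur disjointly is at most the product of their probabilities. Summing over $y$, $z'$ and $z$ gives
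\begin{equation}
V_m\le(2mR)^D+bR^{-\sigma}\sum_{a=1}^{m-1}V_aV_{m-a}.
\end{equation}
With $P=b\max_aV_aV_{m-a}\ge1$ and $R=P^{1/(D+\sigma)}$, this becomes $V_m\le(3m)^DP^{\gamma/2}$. Hence $u_m=u_1+\ln V_m$ satisfies
\begin{equation}\label{equ:rec}
u_m\le\frac\gamma2\max_a(u_a+u_{m-a})+D\ln(3m).
\end{equation}

To solve this recursion, let $h(2^k)=k$, again with linear interpolation, so that $\log_2m-1\le h(m)\le\log_2m$. Any function $F=A\psi+Bh+G$ with constant coefficients obeys
\begin{equation}\label{equ:id}
\gamma F(m/2)-F(m)=(\gamma-1)[Bh(m)+G]-\gamma B.
\end{equation}
We take $B=-D/(\gamma-1)$, and $G$ a negative constant such that the right side is at most $-D\ln(3m)$ for all $m\ge2$. The slope of $F$ on $[2^k,2^{k+1}]$ is $2^{-k}[A(\gamma-1)\gamma^k+B]$, so $F$ is concave on $[1,\infty)$ as soon as $A(\gamma-1)(2-\gamma)\ge|B|$. This condition and $F(1)\ge u_1$ both hold for $A=u_1+C$. Induction in Eq.\ (\ref{equ:rec}) then yields $u_m\le\gamma F(m/2)+D\ln(3m)\le F(m)\le A\psi(m)$, which is Eq.\ (\ref{equ:vol}).

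On average, at most a fraction $V_m/N$ of the pairs are closer than $m$, whence
\begin{equation}\label{equ:count}
\md\ge m\,(1-V_m/N).
\end{equation}
We choose the largest $m$ with $(u_1+C)\psi(m)\le\ln(N/2)$, or use $\md\ge1/2$ if there is none, and obtain
\begin{equation}\label{equ:low1}
\md\ge c\,[1+\ln L/\ln(2b)]^{\Delta_\sigma}\qquad(b\ge1).
\end{equation}

Small budgets need a further idea, since a path might be accelerated by many short shortcuts of different lengths. Let $g\le L/2$ be a power of two exceeding a suitable constant $g_0$. Assume Eq.\ (\ref{equ:tail}), now with any $b>0$, and in addition
\begin{equation}\label{equ:short}
T(r)\le g^{\sigma-D}r^{-\sigma}\qquad\text{for }1\le r\le g.
\end{equation}
We show that
\begin{equation}\label{equ:low2}
\md\ge cg\Bigl[\frac{\ln(L/g)}{\ln(2+bg^{D-\sigma})}\Bigr]^{\Delta_\sigma}-Cg.
\end{equation}

The tool is a counting bound of the kind used for greedy lattice animals \cite{cox,gouere}, applied once per octave $r=1,2,4,\dots,g$. For a self-avoiding path starting at $x$, let $n_r$ be its number of shortcuts longer than $r$, and $\Lambda_r$ the total length of its other steps. Put $\nu_r=g^{-1}(g/r)^{\sigma/D}$, so that $T(r)\le\nu_r^D$, and $\nu_r\le1/12$ if $g_0$ is large enough. Let $Y_r\ge0$ be the maximum of $n_r-24\nu_r\Lambda_r$ over all such paths.

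The long shortcuts of a path form a sequence of distinct pairs $(z_1,z_1'),\dots,(z_k,z_k')$, and $\Lambda_r\ge\sum_i|z_i-z'_{i-1}|$ with $z_0'=x$. We bound the maximum by a sum over these sequences and use $\sum_ve^{-\mu|v|}\le(1+2/\mu)^D$. This gives
\begin{equation}
\E\,e^{Y_r}\le\sum_{k\ge0}\Bigl[e\,\nu_r^D\Bigl(1+\frac1{12\nu_r}\Bigr)^D\Bigr]^k\le\sum_{k\ge0}\Bigl(\frac e6\Bigr)^k\le2,
\end{equation}
and thus $\E Y_r\le1$. For each of the paths,
\begin{equation}
\Lambda_{2r}\le\Lambda_r+2rn_r\le(1+48r\nu_r)\Lambda_r+2rY_r.
\end{equation}
The numbers $r\nu_r=(r/g)^{1-\sigma/D}$ have a bounded sum over the octaves, and $\Lambda_1$ is at most the number of steps. Iterating, and adding $gn_g\le24\Lambda_g+gY_g$, we find for a shortest path from $x$ to $y$
\begin{equation}\label{equ:oct}
\Lambda_g+gn_g\le C\Bigl[d(x,y)+\sum_rrY_r\Bigr].
\end{equation}
The last sum has mean at most $2g$.

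We now cut the lattice into cells with sides between $g$ and $2g$, forming a periodic lattice of linear size $\lfloor L/g\rfloor$. Two cells are joined by a shortcut whenever a shortcut longer than $g$ runs between them, and these events are independent. Sites in cells at lattice distance $k$ are at least $(k-D)g$ apart. The cell network therefore satisfies Eq.\ (\ref{equ:tail}) with $C(1+bg^{D-\sigma})$ in place of $b$, and Eq.\ (\ref{equ:low1}) applies to it. On the other hand, projecting our path shows that the cells of $x$ and $y$ are at most $n_g+\Lambda_g/g+D(n_g+1)$ steps apart. Since the cells have comparable volumes, averaging Eq.\ (\ref{equ:oct}) over $x$ and $y$ proves Eq.\ (\ref{equ:low2}).

For $b\le1$ we take for $g$ the largest power of two not exceeding $\min(\xi,L/C_1)$. Then Eq.\ (\ref{equ:short}) holds and $bg^{D-\sigma}\le1$. For a large enough constant $C_1$, the first term in Eq.\ (\ref{equ:low2}) is at least twice the second. If this choice gives $g\le g_0$, then $\xi$ or $L$ is bounded, and Eq.\ (\ref{equ:low1}) with $b=1$ suffices. Altogether, Eq.\ (\ref{equ:tail}) implies
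\begin{equation}\label{equ:low}
\md\ge c\,S_\sigma(L,b)\qquad\text{for all }b>0.
\end{equation}

For the upper bounds we use the binary hierarchy of Biskup \cite{biskup}, with radii matched to $\lambda_b$. Given $A\ge1$, set $R_m=\xi e^{F(m)}$, where now $B=5/(D-\sigma)$ and $G=K\ln(2A)$ with $K$ a large constant. In particular $R_1=\xi e^A(2A)^K$. Suppose that the network contains shortcuts with rates $\lambda_b$ and, independently of them, a {\it base} network which includes the lattice. Suppose also that in the base, any two sites with $|x-y|\le R_1$ have expected distance at most $d_1$. We claim that for all integers $m\ge1$,
\begin{equation}\label{equ:up}
\E\,d(x,y)\le m(d_1+1+\xi)-1
\end{equation}
whenever $|x-y|\le R_m$. This covers all pairs once $A\psi(m)\ge\ln(DL/\xi)$.

Since $\sum_{j\ge2}j^{-2}<1$, we can extract independent layers $j=2,3,\dots$ of shortcuts with rates $\lambda_b/j^2$. For $m\ge2$, let $d_m$ be the largest expected distance between sites with $|x-y|\le R_m$ when only the base and the layers $j\le m$ are used. Put $a=\lfloor m/2\rfloor$ and $a'=\lceil m/2\rceil$, and consider the lattice balls of radius $R_a$ about $x$ and $R_{a'}$ about $y$. If they meet, the expected distance is at most $d_a+d_{a'}$. If not, they contain at least $(R_a/D)^D$ and $(R_{a'}/D)^D$ sites, all within $3R_m$ of each other. As $F(a)+F(a')=2F(m/2)$, the mean number of shortcuts of layer $m$ between them is at least
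\begin{equation}\label{equ:mean}
\frac c{m^2F(m)^2}\exp\{(D+\sigma)[\gamma F(m/2)-F(m)]\}.
\end{equation}
By Eq.\ (\ref{equ:id}) the exponential is at least $c\,m^5(2A)^{K(D-\sigma)}$, while $F(m)\le(A+B+G)m$. Thus (\ref{equ:mean}) exceeds $F(m)$ for all $m\ge2$ and $A\ge1$ if $K$ is large enough.

The balls therefore fail to be linked with probability at most $e^{-F(m)}$. In that case we walk on the lattice, which contributes at most $R_me^{-F(m)}=\xi$ to the expectation. Otherwise we pick one of the shortcuts by looking at layer $m$ only, and reach its ends through the base and the lower layers. This gives $d_m\le d_a+d_{a'}+1+\xi$, and Eq.\ (\ref{equ:up}) follows by induction.

Let the base be the bare lattice. For bounded $b$ we take $A=1$ and $d_1=R_1=C\xi$, or use $\md\le DL$ if $L<\xi$. For large $b$ we choose $A$ such that $R_1=1/2$. Then $d_1=0$ and $A=[1+o(1)]\ln(1/\xi)$, so that $\md\le m(1+\xi)-1$ with
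\begin{equation}\label{equ:m}
m=\Bigl\lceil[1+o(1)]\,\chi\Bigl(1+\frac{(D-\sigma)\ln L}{\ln b}\Bigr)\Bigr\rceil
\end{equation}
as $b\to\infty$, uniformly in $L$. In all cases $\md\le CS_\sigma(L,b)$.

Multiplying $b$ by a constant changes $S_\sigma$ by a bounded factor only, so this bound and Eq.\ (\ref{equ:low}) prove (i). They also prove (iv), because a power law with $\sigma=\alpha-1$ has $p\asymp\beta$, $T(r)\le C\beta r^{-\sigma}$ and $\lambda\ge\lambda_\beta$. The upper bounds in (ii) follow from Eq.\ (\ref{equ:m}). For the lower ones we use Eq.\ (\ref{equ:vol}) with $b=2w$. Since $u_1+\ln N=[1+o(1)]u_1\psi(M)$, it gives $V_m/N\to0$ as $w\to\infty$, uniformly in $L$ and in $m\le(1-\varepsilon)M$. Eq.\ (\ref{equ:count}) completes the proof.

One consequence of (ii) is the price of $k$ degrees of separation. For $w=L^\omega$, the limit of $d^*$ drops from $k+1$ to $k$ as $\omega$ crosses
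\begin{equation}
\omega_k=\frac{D-1}{\psi(k+1)-1}.
\end{equation}
In the plane these thresholds are $3,\,9/5,\,9/7,\,27/25,\dots$

We turn to (iii), fixing $w$ and writing $f(L)=d^*(L,w)\asymp(\ln L)^\Delta$. The proof is by subadditivity, as in \cite{lin,krieger}, but here the design changes with $L$ and each new scale must be paid for. We first show that a good design can give up a little wire: for $0<\varepsilon<\gamma-1$ there is $\delta>0$ such that, for all large $L$, some design of cost at most $w-\delta$ has mean distance $n\le(1+\varepsilon)f(L)$.

Take a design of cost at most $w$ with $\md\le f(L)+1$. Let $g$ be a large power of two, $r_0=4wg^D$ and $w_0=g^{1-D}/4$. If less than $w_0$ were spent on shortcuts of length at most $r_0$, we would have $T(r)\le2w_0/r+2w/r_0\le g^{1-D}/r$ for $r\le g$. For large $L$, Eq.\ (\ref{equ:low2}) would then give $\md/(\ln L)^\Delta\ge cg/\ln^\Delta(2+2wg^{D-1})$. This contradicts (i) once $g$ is large enough, depending only on $w$ and $D$. So at least $w_0$ is spent on these shortcuts. We delete each of them with probability $\varepsilon/2r_0$, which saves at least $\delta=\varepsilon w_0/2r_0$. Replacing the deleted steps of a shortest path by lattice routes multiplies $\md$ by at most $1+\varepsilon/2$, as required.

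We now transfer this design to a much larger lattice of size $L'$, sharing $\lambda(v)$ equally among the shortest representatives of $v$ in $\mathbb Z^D$. This leaves the cost unchanged. The saved wire buys three independent copies of $\lambda_{\delta/3}$.

Following the covering argument of \cite{bs}, we explore the transferred network breadth first from $x$, retaining only one site for each value modulo $L$ of the displacement from $x$. No pair is examined twice, and the rates leading to a given residue add up to the original rate. We thus obtain a tree of $N=L^D$ sites whose depths are distributed as the distances from a site of the small network. (Its extent is at most $D^2L^2$, so it does not wrap around when $L'$ is large.) Let $U_x$ consist of its sites of depth at most $n^2$, all of which lie within $n^2DL$ of $x$. The average depth in $U_x$ is at most that in the whole tree, and so has expectation at most $n$. By Markov's inequality, $|U_x|\ge N/2$ except with probability at most $2/n$.

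Choose $A$ such that $R_1=L^{\gamma-\varepsilon}$, and let $|x-y|\le R_1$. For large $L$, all pairs in $U_x\times U_y$ are within $3R_1$. We thin the first copy to a constant rate $\rho=R_1^{-(D+1)-o(1)}$ on all pairs within $3R_1$, orient its shortcuts at random, and add fictitious loops at rate $\rho/2$. If both sets have at least $N/2$ sites, the mean number of links from $U_x$ to $U_y$ is at least $\rho N^2/8=L^{(D+1)\varepsilon-o(1)}$. A link therefore exists with probability $1-o(1)$. We select one uniformly. Its ends are uniform in $U_x$ and $U_y$, so the resulting route contributes at most $2n+1$ to $\E\,d(x,y)$. If there is no link we use the second copy, in which the expected distance is $O[(\ln L)^\Delta]=O(n)$ by Eq.\ (\ref{equ:up}).

We have thus built a base with $d_1\le[2+o(1)]n$ and $A=[\gamma-\varepsilon-o(1)]\ln L$. We apply Eq.\ (\ref{equ:up}) with the third copy and use $2\chi(t/\gamma)=\chi(t)$. For all $L$ beyond a threshold depending on $\varepsilon$, this gives
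\begin{equation}\label{equ:sub}
\limsup_{L'\to\infty}\frac{f(L')}{\chi(\ln L'/\ln L)}\le(1+C\varepsilon)f(L).
\end{equation}

Now define $\Phi_w(t)=\liminf_{L\to\infty}f(L)\,\chi(t/\ln L)$. It is positive and finite by (i), and it inherits from $\chi$ both the scaling relation and the Lipschitz continuity on logarithmic scales. Any sequence of sizes tending to infinity has a subsequence with $\ln L_j=t_j\gamma^{k_j}$, integers $k_j$, and $t_j\to t\in[1,\gamma]$. The definition gives $\liminf_j2^{-k_j}f(L_j)\ge\Phi_w(t)$. Eq.\ (\ref{equ:sub}) gives $\limsup_j2^{-k_j}f(L_j)\le(1+C\varepsilon)f(L)\chi(t/\ln L)$ for every large $L$, and hence at most $\Phi_w(t)$. As $\Phi_w(\ln L_j)=2^{k_j}\Phi_w(t_j)$, this proves (iii). Comparison with (ii) shows moreover that $\Phi_w(t)/\chi[(D-1)t/\ln w]\to1$ uniformly as $w\to\infty$, so the prefactor of $(\ln L)^\Delta$ does oscillate for large budgets.

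\begin{table}[t]
\caption{Order of the mean distance at fixed cost per site, for $D\ge2$ and $L\to\infty$. The third line was known for typical distances on the infinite lattice \cite{biskup,lin}.}
\begin{ruledtabular}
\begin{tabular}{ll}
design & $\md$\\
\hline
$1<\alpha<2$ & $L^{(2-\alpha)/(D+1-\alpha)}(\ln L)^{\Delta_{\alpha-1}}$\\
$\alpha=2$ & $(\ln L)^{\Delta+1/(D-1)}$\\
$2<\alpha<D+1$ & $(\ln L)^{\Delta_{\alpha-1}}$\\
best $\alpha$ for given $L$ & $(\ln L)^{\Delta}(\ln\ln L)^{1/(D-1)}$\\
optimal, Eq.\ (\ref{equ:design}) & $(\ln L)^{\Delta}$
\end{tabular}
\end{ruledtabular}
\label{tab:cost}
\end{table}

We can now compare the power laws at fixed $w$ for $D\ge2$. Their amplitude is $\beta\asymp1/H$ with $H=\sum_{l\le L}l^{1-\alpha}$. For $1<\alpha<D+1$, Eq.\ (\ref{equ:power}) therefore reads
\begin{equation}\label{equ:H}
\md\asymp H^{1/(D+1-\alpha)}(\ln L)^{\Delta_{\alpha-1}},
\end{equation}
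which gives the first three lines of Tab.\ \ref{tab:cost}. The improvement with $\alpha$ reported in \cite{pdlr} thus continues up to $\alpha=2$, and is reversed beyond it. The exponent of $\ln L$ is discontinuous there, because at $\alpha=2$ the budget is spread evenly over $\ln L$ octaves. Consequently $\alpha=2$ is eventually beaten by every slightly larger exponent, in the plane by all $2<\alpha<2.26$.

To find the best exponent, write $\alpha=2+\eta$. For $|\eta|\le1/2$, Eq.\ (\ref{equ:H}) holds uniformly and $|\Delta_{1+\eta}-\Delta|\asymp|\eta|$. If $\eta>0$, then $H\asymp\min(1/\eta,\ln L)$, and
\begin{equation}
\frac\md{(\ln L)^\Delta}\asymp[\min(1/\eta,\ln L)]^{1/(D-1)}\,e^{\theta\eta\ln\ln L}
\end{equation}
with $\theta\asymp1$. The smallest order of this ratio is $(\ln\ln L)^{1/(D-1)}$, reached for $\eta\asymp1/\ln\ln L$. If $\eta\le0$, then $H\ge c\max(\ln L,L^{|\eta|})$, and the ratio is at least $c(\ln L)^{1/(2D)}$.

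The remaining exponents are worse still. For $\alpha\ge5/2$ we have $T(r)\le Cr^{-3/2}$, so Eq.\ (\ref{equ:low}) gives $\md\ge c(\ln L)^{\Delta_{3/2}}$. For $\alpha\le3/2$ we have $\langle l\rangle\ge cL^{1/2}$, hence $T(r)\le CL^{-1/4}r^{-1/4}$, and $\md$ grows at least as a power of $L$. This proves the fourth line of Tab.\ \ref{tab:cost}. The best exponent does approach the value seen in \cite{li1,li2,yang}, but its mean distance exceeds the optimum by a diverging factor.

The orders in Tab.\ \ref{tab:cost} also hold if independent shortcuts are drawn until a total length $wN$ is used up. Indeed, the total length of a Poisson design has a variance of at most $DL/2$ times its mean. By Chebyshev's inequality, the network with a hard budget then lies between the Poisson networks of costs $w/2$ and $2w$, except with probability $O(L^{1-D})$. This event changes $\md$ by $O(1)$ only. The design $\lambda_w$ is furthermore robust against random failures. Losing a fixed fraction of the shortcuts merely reduces $c_0$, and leaves $\md$ within a constant factor of the optimum.

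The restriction $D\ge2$ cannot be dropped. On a ring, lay each shortcut along a shortest arc, breaking ties at random. The number of shortcuts passing over a bond is Poisson with mean at most $w$, so two given bonds are both uncovered with probability at least $e^{-2w}$. A path from $x$ to $y$ must use all uncovered bonds of one of the two arcs between them. If there are $s_1$ and $s_2$ of these, then $d(x,y)\ge\min(s_1,s_2)\ge s_1s_2/L$. Averaging gives $\md\ge e^{-2w}L/8$ for every design.

The even sharing of the wire among the nodes matters as well. Our lower bounds hold for any independent links, provided that the expected length attached to each site is at most $2w$. Planned networks which concentrate the wire on hubs escape them, and can reach $O(\ln\ln N)$ steps at a fixed cost per site \cite{aldous}.

In summary, we have determined how small a lattice can be made by independent random shortcuts on a given budget. At fixed cost per site, logarithmic distances are impossible: the best growth is $(\ln L)^\Delta$ for $D\ge2$ and linear for $D=1$. For $D\ge2$, a single explicit distribution is optimal up to a constant factor for every budget, and becomes asymptotically optimal as the budget grows, whereas every power law falls short at fixed cost. The function $\Phi_w$ at finite $w$, and the designs which realize it exactly, remain to be identified.

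\end{document}
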